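\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm:main}{Theorem~\ref{thm:main}}

\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On classes of small rank in the intersection ring of a graph manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Doig and Horn that some closed three-manifold is not homology cobordant to any tree graph manifold. The proof does not compute the homology or the intersection ring of a graph manifold. It applies to all graph manifolds, and to rational and topological homology cobordisms.
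\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the question of which $3$-manifolds are needed to represent every homology cobordism class. A \emph{homology cobordism} between closed, oriented $3$-manifolds $M$ and $M'$ is a compact, oriented $4$-manifold $W$ with $\del W=M\sqcup -M'$ such that $H_*(W,M;\bbz)=H_*(W,M';\bbz)=0$. If these groups are only required to vanish with coefficients in $\bbq$, then $W$ is a \emph{rational homology cobordism}. Irreducible manifolds suffice, by work of Livingston~\cite{Liv}, and so do hyperbolic manifolds, by work of Myers~\cite{Myers}. Cochran and Tanner~\cite{CT} used the cohomology ring to show that Seifert fibered spaces do not.

Doig and Horn~\cite[Theorem 6.1]{DH} showed that \emph{tree graph manifolds}, the graph manifolds whose underlying graph is a tree, do not suffice either. Their proof builds bases of curves and surfaces in a graph manifold and computes the intersection products. It deduces that the ring of a tree graph manifold with $\beta_1=6$ splits as a connected sum, and then checks in coordinates that a certain ring does not split. Suciu~\cite[Section 9]{Suciu} takes up their description in the setting of resonance varieties. The case of general graph manifolds, left open in~\cite{DH}, was recently settled in the smooth category by Mares, Nozaki and Taniguchi~\cite{MNT}. Using filtered instanton Floer theory and simplicial volume, they found a homology sphere that is not smoothly homology cobordant to any graph manifold.

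Our proof looks at a single homology class. Define the \emph{rank} of $x\in H_2(M;\bbq)$ to be the rank of the linear map given by intersection with $x$. A graph manifold can be cut along tori into pieces with $\beta_1\le 3$, and this forces it to have a nonzero class of rank at most $3$, unless $H_2(M;\bbq)=0$ (Theorem~\ref{thm:rank}). On the other hand, the real part of the determinant on $\bbq(i)^3$ defines an intersection ring in which every nonzero class has rank $4$. Comparing the two gives the following statement, which contains the theorem of Doig and Horn.

\begin{thm:main}
There is a closed, oriented $3$-manifold with $\beta_1=6$ that admits no rational homology cobordism, smooth or topological, to any graph manifold. In particular, it is not homology cobordant to a tree graph manifold.
\end{thm:main}

Beyond standard facts about homology, surfaces and Seifert fibrations, we quote only Sullivan's realization theorem for $3$-forms~\cite{Sul}, which is also the source of the example in~\cite{DH}. The plan of playing that theorem against a restriction on the ring is taken from~\cite{CT,DH}. Sikora~\cite{Sikora} had earlier realized forms with few vanishing products in order to restrict the disjoint surfaces in a $3$-manifold. The decomposition into small pieces goes back to Waldhausen~\cite{Wald}. The $3$-form is also well known; see Draisma and Shaw~\cite[Section 3]{DS} for forms built in this way from quadratic extensions. Our contribution is Theorem~\ref{thm:rank}, which replaces the computation of the ring. Since it needs $\beta_1>0$, it says nothing about homology spheres and does not recover the result of~\cite{MNT}.

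\subsection*{Organization} Section~\ref{section:definitions} fixes conventions and cuts a graph manifold into small pieces. Section~\ref{section:ring} finds a class of small rank. Section~\ref{section:application} gives the example and proves Theorem~\ref{thm:main}.

\section{Definitions}\label{section:definitions}

Throughout, $M$ is a closed, connected, oriented $3$-manifold, $\beta_1$ is the first Betti number, and coefficients are rational unless others are shown.

\begin{defn}
We call $M$ a \emph{graph manifold} if cutting it along some finite collection of disjoint embedded tori leaves only Seifert fibered pieces.
\end{defn}

The tori may be compressible, and the base surfaces may be nonorientable. Any way of cutting $M$ along disjoint tori has an \emph{underlying graph}, with a vertex for each piece and an edge for each torus. This graph is connected. We are free to use more tori than the definition provides.

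\begin{lem}\label{lem:pieces}
A graph manifold can be cut along finitely many disjoint tori so that every piece $N$ has $\beta_1(N)\le 3$.
\end{lem}

\begin{proof}
In the base surface of each Seifert fibered piece, cut out a small disk around the image of each critical fiber. Cut the rest of the surface along disjoint two-sided circles into disks, annuli, M\"obius bands and pairs of pants. The preimage of each circle used is a circle bundle over a circle. It is two-sided in the oriented manifold $M$, so it is a torus. Add these tori to the original collection.

Each new piece is either a solid torus or a circle bundle over a surface whose fundamental group is generated by at most two elements. Hence the fundamental group of the piece is generated by at most three elements.
\end{proof}

\section{The intersection ring}\label{section:ring}

We write $x\cdot y\in H_1(M)$ for the intersection product of $x,y\in H_2(M)$. It is Poincar\'e dual to the cup product $H^1(M)\times H^1(M)\to H^2(M)$.

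\begin{defn}
The \emph{rank} of $x\in H_2(M)$, written $\rank(x)$, is the rank of the linear map $H_2(M)\to H_1(M)$ given by $y\mapsto x\cdot y$.
\end{defn}

\subsection{Classes carried by a submanifold}

For a compact $3$-dimensional submanifold $A\subset M$, possibly empty or disconnected, let $S(A)$ be the image of $H_2(A)\to H_2(M)$.

\begin{lem}\label{lem:support}
Let $A$ and $B$ be compact $3$-dimensional submanifolds of $M$.
\begin{enumerate}
\item If $A$ and $B$ have disjoint interiors, then $S(A)\cdot S(B)=0$.
\item The subspace $S(M-\inte A)$ has codimension at most $\beta_1(A)$ in $H_2(M)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), push cycles in $A$ and $B$ into the interiors, where they are disjoint. For (2), the exact sequence of the pair shows that $S(M-\inte A)$ is the kernel of
\[
H_2(M)\longrightarrow H_2(M,M-\inte A)\cong H_2(A,\del A)\cong H^1(A).
\]
The two isomorphisms are excision and Lefschetz duality.
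\end{proof}

\subsection{A class of small rank}

\begin{thm}\label{thm:rank}
If $M$ is a graph manifold and $H_2(M)\neq0$, then there is a nonzero $x\in H_2(M)$ with $\rank(x)\le3$.
\end{thm}

\begin{proof}
Cut $M$ as in Lemma~\ref{lem:pieces}. If one of the tori $T$ does not separate $M$, take $x=[T]$. This class is nonzero, because some loop crosses $T$ exactly once. Every product $x\cdot y$ is represented by a $1$-cycle on $T$, so $\rank(x)\le\beta_1(T)=2$.

Otherwise every torus separates, so the underlying graph is a tree and the pieces are submanifolds of $M$. Choose a root. The \emph{branch} at a piece $N$ is the union of $N$ and all its descendants. The branch at the root is $M$, and $S(M)\ne0$. We may therefore choose a smallest branch $B$ with $S(B)\neq0$. Let $N$ be the piece at which it starts, and let $x$ be any nonzero element of $S(B)$.

If $B_1,\dots,B_r$ are the branches at the children of $N$, where $r\ge 0$, then
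\[
M-\inte N=(M-\inte B)\sqcup B_1\sqcup\dots\sqcup B_r.
\]
The homology of a disjoint union is the direct sum of the homologies, and each $S(B_j)$ is zero by the minimality of $B$. Thus
\[
S(M-\inte N)=S(M-\inte B).
\]
By Lemma~\ref{lem:support}(2), the left side has codimension at most $\beta_1(N)\le3$. By Lemma~\ref{lem:support}(1), intersection with $x$ vanishes on the right side. Hence $\rank(x)\le3$.
\end{proof}

\section{Application: a manifold with no graph manifold in its homology cobordism class}\label{section:application}

\begin{thm}\label{thm:main}
There is a closed, oriented $3$-manifold with $\beta_1=6$ that admits no rational homology cobordism, smooth or topological, to any graph manifold. In particular, it is not homology cobordant to a tree graph manifold.
\end{thm}

We specify the manifold through its triple intersection form $(x,y,z)\mapsto(x\cdot y)\cdot z$. Sullivan's theorem~\cite{Sul} states that if $H$ is a free abelian group of finite rank and $\omega\colon H\times H\times H\to\bbz$ is an alternating trilinear form, then there is a closed, connected, oriented $3$-manifold $M$ with an isomorphism $H_2(M;\bbz)\cong H$ that carries the triple intersection form to $\omega$.

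\begin{exam}\label{ex:det}
Let $H=\bbz[i]^3\cong\bbz^6$, and let
\[
\omega(x,y,z)=\re\det(x,y,z).
\]
This form is alternating, $\bbz$-trilinear and integer valued, so it is realized by a manifold $M_0$. We identify $H_2(M_0)$ with $\bbq(i)^3$, and claim that every nonzero $x\in H_2(M_0)$ has rank $4$.

By Poincar\'e duality, $x\cdot y=0$ if and only if $\re\det(x,y,z)=0$ for all $z$. Since $\re\det(x,y,iz)=-\im\det(x,y,z)$, this holds if and only if $\det(x,y,z)=0$ for all $z$, that is, if and only if $y\in\bbq(i)\,x$. The line $\bbq(i)\,x$ has dimension $2$ over $\bbq$, so $\rank(x)=6-2=4$.
\end{exam}

For comparison with~\cite{DH}, write the three complex coordinates as $a+id$, $b+if$ and $c+ie$. With juxtaposition denoting the wedge product,
\[
\omega=abc+aef+bde-cdf.
\]
The first three terms make up the form used by Doig and Horn. Their form has a class of rank $2$, so our argument needs the fourth term.

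\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $W$ is a rational homology cobordism from the manifold $M_0$ of Example~\ref{ex:det} to a graph manifold $M$. The inclusions induce isomorphisms of graded rings
\[
H^*(M_0)\cong H^*(W)\cong H^*(M).
\]
The rank of a class in $H_2$ equals the rank of the map $H^1\to H^2$ given by cup product with its Poincar\'e dual. Therefore $H_2(M)$ is six-dimensional and all its nonzero elements have rank $4$. This contradicts Theorem~\ref{thm:rank}.
\end{proof}

\begin{thebibliography}{MNT26}

\bibitem[CT14]{CT}
T.~D. Cochran and D.~Tanner, \emph{Homology cobordism and Seifert fibered $3$-manifolds}, Proc. Amer. Math. Soc. \textbf{142} (2014), 4015--4024.

\bibitem[DH17]{DH}
M.~I. Doig and P.~D. Horn, \emph{On the intersection ring of graph manifolds}, Trans. Amer. Math. Soc. \textbf{369} (2017), 1185--1203; arXiv:1412.3990.

\bibitem[DS14]{DS}
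J.~Draisma and R.~Shaw, \emph{Some noteworthy alternating trilinear forms}, J. Geom. \textbf{105} (2014), 167--176.

\bibitem[Liv81]{Liv}
C.~Livingston, \emph{Homology cobordisms of $3$-manifolds, knot concordances, and prime knots}, Pacific J. Math. \textbf{94} (1981), 193--206.

\bibitem[MNT26]{MNT}
B.~Mares, Y.~Nozaki, and M.~Taniguchi, \emph{The homology cobordism group is not generated by graph homology $3$-spheres}, preprint (2026), arXiv:2609.15415.

\bibitem[Mye83]{Myers}
R.~Myers, \emph{Homology cobordisms, link concordances, and hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{278} (1983), 271--288.

\bibitem[Sik05]{Sikora}
A.~S. Sikora, \emph{Cut numbers of $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{357} (2005), 2007--2020.

\bibitem[Suc22]{Suciu}
A.~I. Suciu, \emph{Cohomology jump loci of $3$-manifolds}, Manuscripta Math. \textbf{167} (2022), 89--123; arXiv:1901.01419.

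\bibitem[Sul75]{Sul}
D.~Sullivan, \emph{On the intersection ring of compact three manifolds}, Topology \textbf{14} (1975), 275--277.

\bibitem[Wal67]{Wald}
F.~Waldhausen, \emph{Eine Klasse von $3$-dimensionalen Mannigfaltigkeiten. I, II}, Invent. Math. \textbf{3} (1967), 308--333; \textbf{4} (1967), 87--117.

\end{thebibliography}

\end{document}
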